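\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\QB}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\house}[1]{\overline{|#1|}}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\title[Northcott numbers of fields, rings, and radical towers]
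{Northcott numbers of fields, rings of integers, and radical towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weighted Weil height, house, Northcott property, Northcott number, radical extension}
\subjclass[2020]{Primary 11G50}

\begin{document}
\begin{abstract}
We determine all relations among the weighted Northcott numbers of a field, of its ring of integers, and of that ring with respect to the house, for fields having the Northcott property at the weight of Lehmer's conjecture.
This answers a question of Okazaki and Sano for all smaller weights.
We also prove that, under a condition on the primes dividing the degrees, a tower of real radicals has the Northcott property if and only if its group of radicals has it.
For coprime radicands and degrees, the two Northcott numbers are equal.
\end{abstract}
\maketitle

\section{Introduction}\label{Intro}

Let $X\subset\QB$ and $\h:X\to\R_{\geq0}$. Following \cite{VV} and \cite{PTW}, we call
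\[
\Nor_\h(X):=\inf\{C>0\mid \h(a)<C\text{ for infinitely many }a\in X\}\in[0,\infty]
\]
the \emph{Northcott number} of $X$.
The set $X$ has the \emph{Northcott property} for $\h$ if this number is infinite.
It has the \emph{Bogomolov property} for $\h$ if this number is positive once the zeros of $\h$ are removed.
When $\h$ is not specified, it is the absolute logarithmic Weil height $h$, as in \cite{BZ}.
For $\g\in\R$ we put
\[
h_\g(a):=\deg(a)^\g h(a),\qquad h^{\rm hs}_\g(a):=\deg(a)^\g\log^+\house{a},
\]
where the house $\house{a}$ is the largest modulus of a conjugate of $a$.
We write $\Nor_\g$ and $\Nor_\g^{\rm hs}$ for the corresponding Northcott numbers.

\begin{defn}
For a field $F\subset\QB$ with ring of integers $\OO_F$, let
\[
N_1^F(\g):=\Nor_\g(F),\quad N_2^F(\g):=\Nor_\g(\OO_F),\quad N_3^F(\g):=\Nor^{\rm hs}_\g(\OO_F).
\]
In each of the three cases, let $\g_j(F)$ be the infimum of those $\g$ for which the Bogomolov property holds.
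\end{defn}

Vidaux and Videla \cite{VV} asked which values $N_1^F(0)$ can take.
Pazuki, Technau, and Widmer \cite{PTW} prescribed it up to a factor $2$, and prescribed $N_3^F(0)$ exactly.
Okazaki and Sano \cite{OS} prescribed $N_1^F(\g)$ exactly for each $\g<1$.
Their construction gives no control of the integers, and they raised the following problem.

\begin{ques}[{\cite[Question 4.4]{OS}}]\label{Ques}
Let $\g\leq1$.
\begin{enumerate}
\item What are the possible values of $N_2^F(\g)$?
\item Is there a field for which the three numbers $N_j^F(\g)$ are finite, positive, and known exactly?
\item Does every triple $0\leq c_1\leq c_2\leq c_3$ occur as $(N_j^F(\g))_j$?
\item Does every triple $1\geq\g_1\geq\g_2\geq\g_3$ occur as $(\g_j(F))_j$?
\end{enumerate}
\end{ques}

Our first result settles (1), (2), and (3) for all $\g<1$, and settles (4) completely.

\begin{thm}\label{Answer}
\
\begin{enumerate}
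\item For $\g<1$ and $0\leq c_1\leq c_2\leq c_3\leq\infty$, there is a field $F$ with $N_j^F(\g)=c_j$ for $j=1,2,3$.
\item Real numbers $1\geq\g_1\geq\g_2\geq\g_3$ are the exponents $\g_j(F)$ of some field if and only if $\g_1-\g_3\leq1$.
\end{enumerate}
\end{thm}

In fact we treat all weights at once.
Call $N:\R\to[0,\infty]$ a \emph{step with threshold} $\g_0\in\R$ if $N=0$ on $(-\infty,\g_0)$ and $N=\infty$ on $(\g_0,\infty)$.
The value at $\g_0$ is arbitrary.
If $N_1^F(1)=\infty$, then the three functions $N_j^F$ are either all steps or all identically $\infty$ (see Section \ref{Rel}).

\begin{thm}\label{main}
Let $N_1,N_2,N_3$ be steps with $N_1(1)=\infty$.
There is a field $F\subset\QB$ with $N_j^F=N_j$ for $j=1,2,3$ if and only if both of the following hold for all $\g\in\R$.
\begin{enumerate}
\item $N_1(\g)\leq N_2(\g)\leq N_3(\g)$.
\item If $N_1(\g)<\infty$, then $N_3(\g-1)=0$.
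\end{enumerate}
\end{thm}

For example, a field can fail even the Bogomolov property while its ring of integers has the Northcott property.
This should be compared with the remark after Proposition 1 of \cite{MTWY}.
The assumption $N_1(1)=\infty$ cannot be dropped; see Section \ref{Supp}.

Our second result concerns towers of radicals, the fields on which \cite{Wi}, \cite{PTW}, and \cite{OS} are built.
Widmer \cite{Wi} characterized the Northcott property of such a tower when the radicands are distinct primes.
We allow arbitrary radicands.
Let $d_1,d_2,\ldots$ be distinct odd primes, and let $a_i>1$ be an integer free of $d_i$-th powers.
Let $\Gamma\subset\R_{>0}$ be the group generated by $\Q_{>0}$ and all $a_i^{1/d_i}$, and put
\[
L:=\Q(\Gamma),\qquad W:=\{i\mid a_i^{d_i-1}\equiv1 \bmod d_i^2\}.
\]

\begin{thm}\label{Radical}
\
\begin{enumerate}
\item Suppose that $d_i\nmid a_j$ for $i\neq j$ and that $\sum_{i\in W}(\log d_i)/d_i<\infty$.
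Then the field $L$ has the Northcott property if and only if the group $\Gamma$ has it.
\item Suppose that the integers $a_id_i$ are pairwise coprime.
Then $\Nor_\g(L)=\Nor_\g(\Gamma)$ for all $0\leq\g<1$.
\end{enumerate}
\end{thm}

Heights on $\Gamma$ are explicit, because
\begin{equation}\label{radheight}
h\Bigl(\prod_p p^{t_p}\Bigr)=\max\Bigl\{\sum_{t_p>0}t_p\log p,\ \sum_{t_p<0}|t_p|\log p\Bigr\}.
\end{equation}
So Theorem \ref{Radical} turns a question about all elements of $L$ into one about the exponents in the factorizations of the $a_i$.
It applies to towers for which discriminant estimates give nothing (see Section \ref{Comparison}).

\begin{rem}
We do not settle the question of Bombieri and Zannier \cite{BZ} whether the compositum of all number fields of degree at most $d$ has the Northcott property.
See \cite{Ka} and \cite{MTWY} for recent work on it.
\end{rem}

\subsection*{Outline of this paper}
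Section \ref{Rel} shows that the conditions in Theorem \ref{main} are necessary.
Section \ref{Rad} bounds heights in radical extensions and proves Theorem \ref{Radical}.
Section \ref{Sil} extends Silverman's discriminant inequality to values of rational functions.
Section \ref{Constr} combines these bounds with a random construction to prove Theorems \ref{Answer} and \ref{main}, and then discusses earlier work.
Section \ref{Supp} is about the weight $\g=1$.

Throughout, absolute values extend the usual ones on $\Q$.
For a place $v$ of a number field $K$ we put $\nu_v:=[K_v:\Q_v]/[K:\Q]$.
Absolute and relative discriminants are denoted by $D_K$ and $D_{M/K}$.

\section{Relations among the three Northcott numbers}\label{Rel}

\begin{lem}\label{step}
We have $N_1^F\leq N_2^F\leq N_3^F$, and each $N_j^F$ is non-decreasing.
If $N_j^F(\g)<\infty$, then $N_j^F$ vanishes on $(-\infty,\g)$.
\end{lem}
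\begin{proof}
The first two claims hold because $h(a)\leq\log^+\house{a}$ for integers and $\deg(a)\geq1$.
By Northcott's theorem, the degrees tend to infinity along any sequence of distinct numbers with bounded $h_\g$.
This gives the last claim.
\end{proof}

\begin{prop}\label{gap}
If $\g<1$ and $N_1^F(\g)<\infty$, then $N_3^F(\g-1)=0$.
\end{prop}
\begin{proof}
Let $a$ run through distinct elements of $F$ with $h_\g(a)\leq C$.
Then $\deg(a)\to\infty$.
Fix a number field $K=\Q(\vartheta)\subset F$ of degree $\kappa$, with $\vartheta$ integral.
Put $e:=[K(a):K]$, so that $\deg(a)/\kappa\leq e\leq\deg(a)$.

For a place $v$ of $K$, let $\rho_v$ be the product of $\max\{1,|a'|_v\}$ over the $K$-conjugates $a'$ of $a$.
Then $\sum_v\nu_v\log\rho_v=eh(a)$, and $\rho_v\in|K^\times|_v$ for finite $v$ by Gauss's lemma.
Minkowski's theorem gives $u\in K^\times$ with
\[
|u|_v\rho_v\leq1\quad(v\nmid\infty),\qquad |u|_v\rho_v\leq|D_K|^{1/(2\kappa)}\exp(eh(a))\quad(v\mid\infty).
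\]
Thus $ua$ is an algebraic integer.
For some integer $0\leq t\leq(e\kappa)^2$, the element $b:=ua+t\vartheta$ generates $K(a)$ over $\Q$.
It satisfies $\log^+\house{b}\leq eh(a)+O_K(\log e)$.
Hence
\[
h^{\rm hs}_{\g-1}(b)\leq\kappa^{\g-1}e^\g h(a)+o(1)\leq C\max\{\kappa^{\g-1},\kappa^{-1}\}+o(1).
\]
The elements $b$ have unbounded degree, and $\kappa$ can be taken arbitrarily large.
\end{proof}

\section{Lower bounds for heights in radical extensions}\label{Rad}

We use the notation of Theorem \ref{Radical}.
Fix a finite set $I$ of indices such that $d_i\nmid a_j$ for distinct $i,j\in I$.
Let $\Gamma_I$ be generated by $\Q_{>0}$ and the $a_i^{1/d_i}$ with $i\in I$.
Put
\[
F:=\Q(\Gamma_I),\qquad A:=\Gamma_I/\Q_{>0},\qquad \iota:=\sum_{i\in I\cap W}\frac{\log d_i}{d_i}.
\]
We write $A$ additively. Its order is $n:=\prod_{i\in I}d_i=[F:\Q]$.
Let $\mathcal P$ be the set of primes dividing $\prod_{i\in I}a_i$.

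For $\theta\in[0,1)^{\mathcal P}$, put $\theta_p:=0$ when $p\notin\mathcal P$.
Let $e_j$ be the unique element of the class $j\in A$ such that $\theta_p\leq v_p(e_j)<\theta_p+1$ for every $p$.
The $e_j$ form a basis of $F$.
We set
\[
\mu(j):=\log e_j,\qquad S_t:=\{j\in A\mid\mu(j)\leq t\},\qquad \Lambda_0:=\bigoplus_{j\in A}\Z e_j.
\]

\begin{lem}\label{index}
For every $\theta$ we have $\log[\OO_F\Lambda_0:\Lambda_0]=n\iota$.
\end{lem}
\begin{proof}
The module $\Lambda_0\otimes\Z_p$ is spanned by the $r\in\Gamma_I$ with $v_p(r)\geq\theta_p$.
Dividing by one of least valuation turns it into the ring $\mathcal R$ spanned by the $r$ with $v_p(r)\geq0$.
We must find the index of $\mathcal R$ in its normalization.

Let $p\nmid n$.
The subring $\mathcal R_0$ spanned by the $r$ with $v_p(r)=0$ has unit discriminant, since irrational elements of $\Gamma_I$ have trace zero.
Also $\mathcal R=\mathcal R_0[X]/(X^e-pu)$ for some $e\geq1$ and $u\in\mathcal R_0^\times$.
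Hence $\mathcal R$ is normal.

Let $p=d_i$.
Then $\mathcal R$ is the tensor product of an \'etale $\Z_p$-algebra and the ring $\mathcal R_i$ belonging to $a_i^{1/p}$ alone.
If $p\mid a_i$, the ring $\mathcal R_i$ is generated by a radical of valuation $1/p$, so it is normal.
If $p\nmid a_i$ and $i\notin W$, it is normal because $(X+a_i)^p-a_i$ is Eisenstein.
If $i\in W$, then $a_i$ is a $p$-th power in $\Z_p^\times$.
In that case $\mathcal R_i\cong\Z_p[X]/(X^p-1)$ has index $p$ in $\Z_p\times\Z_p[\zeta_p]$, and $\mathcal R$ has index $p^{n/p}$.
\end{proof}

Let $K$ be a number field with $\gcd(D_K,D_F)=1$, and put $M:=KF$.
Then $[M:K]=n$ and $\OO_M=\OO_K\otimes\OO_F$.
Write $\alpha\in M$ as $\sum_{b\in A}\alpha_b$ with $\alpha_b\in Ke_b$, and let
\[
\mathcal C:=(\alpha_{i-j})_{i,j\in A}.
\]
This matrix does not depend on $\theta$.
For $S\subset A$, let $\mathcal C[S]$ be its block with rows in $A\setminus S$ and columns in $S$.

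\begin{prop}\label{cut}
For every $\theta$ we have $\displaystyle\int_\R\rk\mathcal C[S_t]\,dt\leq n(h(\alpha)+\iota)$.
\end{prop}
\begin{proof}
Stack the identity matrix on $\mathcal C$, and give both rows with index $j$ the weight $\mu(j)$.
Go through the $2n$ rows by decreasing weight, keeping each row that is independent of those already kept.
We keep the rows $A\setminus J$ of the identity and the rows $J'$ of $\mathcal C$, say.
Then $|J|=|J'|$ and $\det\mathcal C_{J',J}\neq0$.
The rows of weight greater than $t$ have rank $|A\setminus S_t|+\rk\mathcal C[S_t]$.
Therefore
\[
\rk\mathcal C[S_t]=|J'\setminus S_t|-|J\setminus S_t|,
\]
and the integral equals $\Phi:=\sum_{j\in J'}\mu(j)-\sum_{j\in J}\mu(j)$.

Multiplication by $\alpha$ has the matrix $(\alpha_{i-j}e_j/e_i)$ in the $K$-basis $(e_j)$.
Its $(J',J)$-minor is $\Delta:=\exp(-\Phi)\det\mathcal C_{J',J}\in K^\times$.
We estimate $\Delta$ at each place.

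Extend an embedding $\sigma:K\to\C$ to $M$ so that it fixes $\Gamma_I$.
The characters of $A$ diagonalize $\sigma\mathcal C$ unitarily.
Its eigenvalues are the $\tau\alpha$, where $\tau$ runs over all extensions of $\sigma$ to $M$.
Hence
\[
|\sigma\Delta|\leq\exp(-\Phi)\prod_{\tau\mid\sigma}\max\{1,|\tau\alpha|\}.
\]
Put $\Lambda:=\OO_K\Lambda_0$ and $\mathfrak a:=\OO_M\Lambda$.
The Smith normal form at each finite place gives
\[
\prod_{v\nmid\infty}|\Delta|_v^{[K_v:\Q_v]}\leq[\Lambda+\alpha\Lambda:\Lambda]\leq[\mathfrak a+\alpha\mathfrak a:\mathfrak a]\,[\mathfrak a:\Lambda].
\]
The first factor on the right is the norm of the denominator ideal of $\alpha$.
The second is $\exp([M:\Q]\iota)$ by Lemma \ref{index}.
The product formula now yields $[K:\Q]\Phi\leq[M:\Q](h(\alpha)+\iota)$.
\end{proof}

Next we average over $\theta$.
A class $b\in A$ has a unique representative $r_b=\prod_{p\in\mathcal P}p^{t_p}$ with all $|t_p|<1/2$.
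Let $\theta$ be uniformly distributed and fix $j$.
The differences $\xi_p:=v_p(e_{j+b})-v_p(e_j)$ are independent.
Each equals $t_p-\sgn t_p$ with probability $|t_p|$, and equals $t_p$ otherwise.
Thus $X_b:=\sum_p\xi_p\log p$ has mean zero, and its law does not depend on $j$.
Put
\[
E(b):=\E\max\{X_b,0\}=\tfrac12\E|X_b|.
\]
Since $\int_\R|(S_t+b)\setminus S_t|\,dt=\sum_j\max\{\mu(j+b)-\mu(j),0\}$, we have
\begin{equation}\label{coarea}
\E\int_\R|(S_t+b)\setminus S_t|\,dt=nE(b).
\end{equation}

\begin{lem}\label{Eb}
Put $\eta:=h(r_b)$ and $p_0:=\min\mathcal P$. Then
\[
E(b)\geq\frac{\eta}{7\sqrt{1+6\eta}}\qquad\text{and}\qquad E(b)\geq\eta\Bigl(1-\frac{3\eta}{\log p_0}\Bigr).
\]
\end{lem}
\begin{proof}
By \eqref{radheight} we have $\eta\leq\sum_p|t_p|\log p\leq2\eta$.
The difference of two independent copies of $X_b$ is $\sum_{p\in\mathcal J}\pm\log p$ with independent uniform signs.
Here each $p$ lies in $\mathcal J$ independently, with probability $q_p:=2|t_p|(1-|t_p|)$.
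The inequalities of Khintchine and Cauchy--Schwarz, followed by Jensen's inequality conditioned on $p\in\mathcal J$, give
\[
4E(b)\geq\E\sum_{p\in\mathcal J}\frac{\log p}{\sqrt{3|\mathcal J|}}
\geq\frac{\sum_pq_p\log p}{\sqrt{3(1+\sum_pq_p)}}\geq\frac{\eta}{\sqrt{3(1+6\eta)}}.
\]

For the second bound we may assume $3\eta<\log p_0$.
Replacing $b$ by $-b$ if necessary, we may also assume $\eta=\sum_{t_p>0}t_p\log p$.
Let $t_p>0$.
With probability at least $t_p(1-2\eta/\log p_0)$, the prime $p$ is the only one with $\xi_p\neq t_p$.
In that event $-X_b\geq(1-\eta/\log p_0)\log p$.
We sum over these disjoint events and use $E(b)=\E\max\{-X_b,0\}$.
\end{proof}

It remains to compare $\rk\mathcal C[S]$ with $|(S+b)\setminus S|$.
In prime degree this can be done without loss.

\begin{prop}\label{prime}
If $|I|=1$ and $\alpha\in M\setminus K$, then $E(b)\leq h(\alpha)+\iota$ for some $b\neq0$.
\end{prop}
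\begin{proof}
Take a place of $M$ above a prime $p\in\mathcal P$.
As $p$ is unramified in $K$, the non-zero $\alpha_b$ have distinct valuations modulo $\Z$.
Choose $b\neq0$ for which the valuation is least.
Then $\alpha_b^{-1}\mathcal C[S]$ is integral, and it reduces to the corresponding block of the permutation matrix of $j\mapsto j+b$.
Hence $\rk\mathcal C[S]\geq|(S+b)\setminus S|$ for all $S$.
Now apply Proposition \ref{cut} and \eqref{coarea}.
\end{proof}

In composite degree there may be no totally ramified prime, and we use the archimedean place instead.
The argument is modelled on the bound of Li and Yau \cite{LY} for the first eigenvalue of a Riemann surface in terms of the degree of a map to the sphere.

\begin{prop}\label{spectral}
Let $K=\Q$, let $I_0\subset I$, and let $A_0\subset A$ be the image of $\Gamma_{I_0}$.
If $\alpha\in F\setminus\Q(\Gamma_{I_0})$, then some $b\in A\setminus A_0$ satisfies
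\[
E(b)\leq8\exp(4h(\alpha))\,(h(\alpha)+\iota).
\]
\end{prop}
\begin{proof}
Let $\Pi$ be the orthogonal projection of $\ell^2(A;\C^2)$ onto the graph of $\mathcal C$.
It commutes with translations, so it consists of $2\times2$ blocks $\Pi_{i-j}$.
For a character $\chi$ of $A$, put $\alpha^\chi:=\sum_b\chi(b)\alpha_b$.
Then $\pi_\chi:=\sum_b\chi(b)\Pi_b$ is the orthogonal projection of $\C^2$ onto the line through $(1,\alpha^\chi)$.
In particular $\tr\Pi_0=1$.
Let $w(b):=\|\Pi_b\|^2$, with the Hilbert--Schmidt norm.

Let $Y$ be the compression of $\Pi$ to $\ell^2(S;\C^2)$.
Its eigenvalues lie in $[0,1]$, and its trace is $|S|$.
The graph meets $\ell^2(S;\C^2)$ in dimension $|S|-\rk\mathcal C[S]$, and this is the multiplicity of the eigenvalue $1$.
The other eigenvalues therefore add up to $\rk\mathcal C[S]$.
Hence
\[
\sum_bw(b)\,|(S+b)\setminus S|=\tr(Y-Y^2)\leq\rk\mathcal C[S].
\]
Proposition \ref{cut} and \eqref{coarea} give $\sum_bw(b)E(b)\leq h(\alpha)+\iota$.

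It now suffices to show that $\sum_{b\notin A_0}w(b)\geq\exp(-4h(\alpha))/8$.
Let $\chi$ run over all characters of $A$, and $\psi$ over those trivial on $A_0$.
By Parseval's identity,
\[
\sum_{b\notin A_0}w(b)=\frac12\,\E_{\chi,\psi}\|\pi_\chi-\pi_{\chi\psi}\|^2
=\E_{\chi,\psi}\frac{|\alpha^\chi-\alpha^{\chi\psi}|^2}{(1+|\alpha^\chi|^2)(1+|\alpha^{\chi\psi}|^2)}.
\]
The pairs $(\alpha^\chi,\alpha^{\chi\psi})$ come from the pairs of embeddings of $F$ that agree on $\Q(\Gamma_{I_0})$.
At least half of them have distinct entries, and these form a Galois-stable multiset.
By the product formula, the geometric mean of the last fraction over this multiset is at least $\exp(-4h(\alpha))/4$.
The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Radical}]
Put $L_i:=\Q(a_1^{1/d_1},\ldots,a_i^{1/d_i})$.
Since $\Gamma\subset L$, only one direction needs proof in each part.

(1) Suppose that $\Gamma$ has the Northcott property, and fix $C>0$.
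The quantity $\iota$ is bounded independently of $I$.
By Proposition \ref{spectral} and Lemma \ref{Eb}, there is $C'$ with the following property for every $i$.
If $L\setminus L_i$ contains an element of height at most $C$, then $\Gamma\setminus\Gamma_{\{1,\ldots,i\}}$ contains one of height at most $C'$.
The latter is impossible for large $i$.
So all elements of $L$ of height at most $C$ lie in one number field.

(2) Suppose that infinitely many $\alpha\in L$ satisfy $h_\g(\alpha)\leq C$.
Then $L_i\setminus L_{i-1}$ contains such an $\alpha$ for infinitely many $i$, and $\deg(\alpha)\geq d_i$.
Apply Proposition \ref{prime} with $I=\{i\}$ and $K=L_{i-1}$.
It gives $r_b\in\Gamma$ of degree $d_i$ with
\[
E(b)\leq Cd_i^{-\g}+(\log d_i)/d_i.
\]
The first bound in Lemma \ref{Eb} shows that $h(r_b)$ stays bounded.
The least prime factor of $a_i$ tends to infinity, so the second bound gives $h(r_b)\leq(1+o(1))E(b)$.
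Hence $h_\g(r_b)\leq C+o(1)$, and $\Nor_\g(\Gamma)\leq C$.
\end{proof}

\section{Lower bounds for heights of values of rational functions}\label{Sil}

Let $K$ be a number field.
Write $R\in K(X)^\times$ as $P/Q$ with coprime $P,Q\in K[X]$, and put $\deg R:=\max\{\deg P,\deg Q\}$.
For finite $v$, let $\|R\|_v$ be the larger of the Gauss norms of $P$ and $Q$.
For infinite $v$, let $\log\|R\|_v:=\int\log\max\{|P|_v,|Q|_v\}$.
In this section $\int$ denotes the mean over the unit circle.
Put
\[
h(R):=\sum_v\nu_v\log\|R\|_v.
\]
Then $h(R^l)=lh(R)$ for $l\geq1$.
By Jensen's formula and Gauss's lemma, the heights of the zeros of $P$ add up to at most $h(R)$, and so do those of $Q$.

We use Szeg\H o's inequality.
If $w$ is a positive continuous weight on the circle, the Gram determinant of $1,X,\ldots,X^{l-1}$ is at least $\exp(l\int\log w)$.
Indeed, every monic polynomial $g$ satisfies $\int|g|^2w\geq\exp\int\log w$.

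\begin{lem}\label{res}
Regard $P$ and $Q$ as binary forms of degree $k=\deg R\geq1$.
For infinite $v$ we have $|\Res(P,Q)|_v\leq2^k\|R\|_v^{2k}$.
\end{lem}
\begin{proof}
Put $w:=(|P|^2+|Q|^2)^{-1}$.
On pairs of polynomials of degree less than $k$, the map $(U,V)\mapsto UP+VQ$ is a contraction from the unweighted $L^2$-norm to the norm of weight $w$.
Its determinant in the monomial bases is $\pm\Res(P,Q)$.
So $|\Res(P,Q)|^2\exp(2k\int\log w)\leq1$.
\end{proof}

Now let $M=K(x)$ have degree $d\geq2$ over $K$, and put
\[
\delta:=\frac{\log N_{K/\Q}(D_{M/K})}{2[M:\Q]},\qquad \e:=(d-1)h(x)-\delta+\frac12\log(2d).
\]

\begin{prop}\label{Noether}
If $k:=\deg R\leq d/2$, then
\[
h(R(x))\geq kh(x)+\Bigl(1-\frac{2k}{d}\Bigr)h(R)-\e.
\]
\end{prop}

The case $R=1$ says that $\e\geq0$, which is essentially \cite[Theorem 2]{Si}.
The discriminant enters the proof as it does there.

\begin{proof}
Put $a:=R(x)$ and $N:=d-1-k$.
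Consider the matrix whose $d$ rows are the $K$-conjugates of
\[
(1,x,\ldots,x^N,a,ax,\ldots,ax^N).
\]
A pair $(V,U)$ of polynomials of degree at most $N$ lies in its kernel exactly when $VQ+UP$ vanishes at all conjugates of $x$.
This polynomial has degree less than $d$, so it is then zero.
The kernel thus has the basis $X^l(-P,Q)$ with $0\leq l<d-2k$, and the matrix has rank $d$.

The row space and the kernel have the same Pl\"ucker coordinates up to order, signs, and a common factor.
Let $H$ be their common logarithmic height, with Euclidean norms at infinity.

At a finite place, the exterior product of our basis of the kernel has norm $\|R\|_v^{d-2k}$.
At an infinite place its norm is at least $\|R\|_v^{d-2k}$, by Szeg\H o's inequality for $w=|P|^2+|Q|^2$.
Hence $H\geq(d-2k)h(R)$.

For the row space we use Hadamard's inequality at the infinite places.
For a finite place $v$ of $K$, choose $t\in M$ such that
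\[
|t|_{v'}^{-1}=\max\{1,|x|_{v'}\}^N\max\{1,|a|_{v'}\}\qquad\text{for all }v'\mid v.
\]
Multiply each row by the matching conjugate of $t$.
The square of each maximal minor is then the discriminant of $d$ elements of $M$ that are integral above $v$.
So it is divisible by $D_{M/K}$ at $v$.
Summing over all places, we get
\[
H\leq d\bigl(Nh(x)+h(a)+\tfrac12\log(2d)-\delta\bigr)=d\bigl(h(a)-kh(x)+\e\bigr).\qedhere
\]
\end{proof}

Taking powers of $R$ makes the error proportional to $k$.

\begin{cor}\label{amplify}
Every $a\in M\setminus K$ equals $R(x)$ for some $R$ of degree $k$ with $[M:K(a)]\leq k\leq d/2$.
We have $h(a)\geq k(h(x)-8\e/d)$.
If $k\leq d/4$, we have moreover
\[
h(a)\geq k(h(x)-8\e/d)+\tfrac12h(R).
\]
\end{cor}
\begin{proof}
The elements $x^l$ and $ax^l$ with $0\leq l\leq d/2$ are linearly dependent over $K$, which gives $R$.
The bound on $[M:K(a)]$ holds because $x$ is a root of $P-aQ$.
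If $k>d/4$, the claim follows at once from Proposition \ref{Noether}.
Otherwise apply that proposition to $R^l$ with $l:=\lfloor d/(4k)\rfloor\geq d/(8k)$, and divide by $l$.
\end{proof}

\section{Prescribing the three Northcott numbers}\label{Constr}

\subsection{Three kinds of extensions}
We need two counting results.
The first is a weak form of the theorem of Dubickas and Konyagin \cite{DK}.

\begin{thm}[\cite{DK}]\label{DK}
There is an absolute constant $c$ such that, for all $g\geq1$ and $Y\geq2$, at most $Y^{cg}$ integer polynomials have degree at most $g$ and Mahler measure at most $Y$.
\end{thm}

\begin{lem}\label{units}
Let $K'$ be a number field of degree $g$, let $S$ be a finite set of finite places, and let $Y\geq1$.
The number of $S$-units of $K'$ of height at most $Y$ is at most $256^g(5Y)^{g+|S|}$.
\end{lem}
\begin{proof}
If distinct $\xi,\xi'\in K'$ have the same image in $\mathbb P^1(\OO_{K'}/16)$, the product formula gives $h(\xi)+h(\xi')\geq\log8>2$.
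So at most $256^g$ elements have height at most $1$.
The logarithmic embedding maps the $S$-units to a real vector space of dimension at most $g+|S|$, on which $h$ is a norm.
The ball of radius $Y$ is covered by $(1+4Y)^{g+|S|}$ balls of radius $1/2$.
Two $S$-units mapping to the same small ball have a quotient of height at most $1$.
\end{proof}

The next proposition lets us create one small element without creating small integers, or one integer of small height without creating integers of small house.

\begin{prop}\label{blocks}
Let $K$ be a number field, $0<\eta<1$, $C\geq1$, and $j\in\{1,2,3\}$.
There are arbitrarily large $d$ with the following property.
For every $B$ with $(\log d)^3\leq B\leq d^C$, there is $x$ of degree $d$ over both $\Q$ and $K$ such that $M:=K(x)$ satisfies the conditions below.
\begin{enumerate}
\item $h(x)\leq(1+\eta)B/d$. If $j\geq2$, then $x$ is integral. If $j=3$, then $\log\house{x}=h(x)$.
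\item $h(a)\geq(1-\eta)B/[K(a):K]$ for all $a\in M\setminus K$.
\item Let $a\in\OO_M\setminus K$. If $j=1$, then $h(a)\geq B/(\log d)^2$. If $j=2$, then $\log\house{a}\geq B/(\log d)^2$.
\end{enumerate}
\end{prop}
\begin{proof}
For $j=3$, take a large prime $d$, a prime $p$ with $B\leq\log p\leq B+\log2$, and $x:=p^{1/d}$.
In the notation of Section \ref{Rad}, every $b\neq0$ has
\[
E(b)=|t_p|(1-|t_p|)\log p\geq(d-1)B/d^2,
\]
and $\iota\leq(\log d)/d$.
So (2) follows from Proposition \ref{prime}, and (1) is clear.

From now on $j\in\{1,2\}$.
Fix an integer $m\geq86/\eta$ and a prime $\lambda\nmid D_K$.
Let $d:=ms$ with $s$ large, and put $\kappa:=[K:\Q]$.
Implied constants may depend on $K$, $m$, $\lambda$, and $C$.

\smallskip\noindent
\emph{Step 1: a family of polynomials.}
Choose an integer $u\equiv1+\lambda\bmod\lambda^2$ with $B\leq\log u\leq B+\log2$ and $u(u-1)$ squarefree.
It exists for large $B$ because $2\sum_pp^{-2}<1$.
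Put $Z:=\lceil\exp(B/m^2)\rceil$ and
\begin{align*}
G&:=X^s+\lambda\bigl(g_sX^s+X^{s-1}+g_{s-2}X^{s-2}+\cdots+g_0\bigr),\\
f&:=uG^m-(u-1)(X^s-1)^m.
\end{align*}
The $g_l$ are independent and uniform in $\{0,\ldots,Z-1\}$, except that $g_s=0$ if $j=2$.

The polynomial $f$ has degree $d$ and is Eisenstein at $\lambda$, so it is irreducible over $K$.
It is monic if $j=2$.
It is always primitive.
Indeed, a prime dividing $f$ cannot divide $\lambda u$, so modulo that prime $G$ would be a scalar multiple of $X^s-1$; the coefficient of $X^{s-1}$ rules this out.

Let $x$ be a root of $f$, and let $\|f\|_1$ be the sum of the moduli of the coefficients. Then
\[
dh(x)\leq\log\|f\|_1\leq B+B/m+O(\log d)\leq(1+2/m)B,
\]
which gives (1).
The number $(u-1)/u$ is the $m$-th power of $G(x)/(x^s-1)$.
So every prime of $M$ dividing $u(u-1)$ has ramification index at least $m$ over $\Q$.
In the notation of Section \ref{Sil}, it follows that
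\[
\delta\geq\tfrac12(1-1/m)\log(u(u-1))-O(1)\geq(1-2/m)B.
\]
Thus $\e\leq5B/m$. Since $\e\geq0$, we also have $dh(x)\geq(1-3/m)B$. Therefore
\begin{equation}\label{slope}
h(x)-8\e/d\geq(1-43/m)B/d.
\end{equation}
Corollary \ref{amplify} now gives (2), for every choice of $G$.

\smallskip\noindent
\emph{Step 2: the choice of $G$.}
Put $T:=B/(\log d)^2\geq\log d$.
For $1\leq e\leq s-1$, let
\[
\mathcal B_e:=\{\beta\in\QB\mid[K(\beta):K]=e,\ eh(\beta)\leq2T\}.
\]
If $j=1$, we add $\infty$ to $\mathcal B_1$, with $K(\infty):=K$.
The value at $\infty$ of a binary form of degree $l$ means its coefficient of $X^l$.
Put $\|\beta\|_v:=\max\{1,|\beta|_v\}$ and $\|\infty\|_v:=1$.

Let $\beta\in\mathcal B_e$.
Then $f(\beta)\neq0$, and $|f(\beta)|_v\leq\|\beta\|_v^d$ at every finite place $v$ of $K(\beta)$.
Let $S(\beta)$ be the set of finite places where this inequality is strict.
Call $G$ \emph{bad at $\beta$} if
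\[
\sum_{v\in S(\beta)}\log Nv\leq5\kappa eT,
\]
where $Nv$ is the size of the residue field.
We claim that some $G$ is bad at no $\beta$.

Fix $\beta\in\mathcal B_e$.
The field $K(\beta)$ has at most $Y^2\zeta(2)^{\kappa e}$ ideals of norm at most $Y$.
So the polynomials that are bad at $\beta$ give at most $\exp(O(eT))$ sets $S(\beta)$, each of size $O(eT)$.
Two values $f(\beta)$ with the same set $S$ have an $S$-unit of height $d^{O(1)}$ as their quotient.
By Lemma \ref{units}, the bad polynomials give at most $\exp(O(eT\log d))$ values $f(\beta)$.

Each value of $f(\beta)$ leaves at most $m$ values for $G(\beta)$, and each of these has probability at most $Z^{-e}$.
For finite $\beta$ this is because $G(\beta)$ determines $g_0,\ldots,g_{e-1}$ once the other coefficients are fixed.
For $\beta=\infty$ it is because $G(\infty)$ determines $g_s$.

Finally, a finite $\beta\in\mathcal B_e$ has degree at most $\kappa e$ and Mahler measure at most $\exp(2\kappa T)$.
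So $|\mathcal B_e|\leq\exp(O(eT))$ by Theorem \ref{DK}.
The probability that $G$ is bad at some $\beta$ is therefore at most
\[
\sum_{e\geq1}m\exp\Bigl(e\Bigl(O\Bigl(\frac{B}{\log d}\Bigr)-\frac{B}{m^2}\Bigr)\Bigr),
\]
which is less than $1$ for large $d$.
We fix a $G$ that is bad at no $\beta$.

\smallskip\noindent
\emph{Step 3: integers of small height.}
Suppose that $a\in\OO_M\setminus K$ has $h(a)<T$.
Write $a=R(x)$ with $R=P/Q$ of degree $k$ as in Corollary \ref{amplify}.
That corollary and \eqref{slope} give first $k\leq2d/(\log d)^2\leq\min\{d/4,s-1\}$, and then $h(R)\leq2T$.
We claim that
\begin{equation}\label{pole}
j=2\quad\text{and}\quad\deg Q<k.
\end{equation}

Suppose not.
Regard $P$ and $Q$ as binary forms of degree $k$.
Then all $k$ zeros of $Q$ lie in the sets $\mathcal B_e$.
For such a zero $\beta$, put
\[
c(\beta):=\sum_{v\nmid\infty}\nu_v\log\frac{\|R\|_v\|\beta\|_v^k}{|P(\beta)|_v},
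\]
where $v$ runs over places of $K(\beta)$.
Every term is non-negative.
At a finite place of a splitting field of $Q$, Gauss's lemma gives
\[
|\Res(P,Q)|_v\leq\|R\|_v^k\prod_\beta\frac{|P(\beta)|_v}{\|\beta\|_v^k},
\]
with the zeros counted with multiplicity.
By the product formula and Lemma \ref{res}, we get $\sum_\beta c(\beta)\leq2kh(R)+k\log2$.
Hence some zero $\beta$ has $c(\beta)\leq5T$.

Let $v\in S(\beta)$, and extend it to $\QB$.
Since $f$ is primitive, some root $x'$ of $f$ has the same reduction as $\beta$ in $\mathbb P^1$.
Scale $P$ and $Q$ so that $\|R\|_v=1$.
Then the reduction of $Q$ vanishes at that point.
As $R(x')$ is a conjugate of $a$, it is integral, so the reduction of $P$ vanishes there too.
Thus $v$ contributes at least $(\log Nv)/[K(\beta):\Q]$ to $c(\beta)$.
This shows that $G$ is bad at $\beta$, a contradiction.
So \eqref{pole} holds. In particular (3) is proved for $j=1$.

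\smallskip\noindent
\emph{Step 4: the house.}
Let $j=2$ and $a\in\OO_M\setminus K$.
If $h(a)\geq T$, then (3) holds.
Otherwise $a=R(x)$ as in Step 3, with $\deg P>\deg Q$.
Fix an embedding of $K$ in $\C$.
Since $h(R)\leq2T$, the finite zeros and poles of $R$ have modulus at most $\exp(2\kappa T)$.
The ratio of the leading coefficients of $P$ and $Q$ has height at most $2T$, so its modulus is at least $\exp(-2\kappa T)$.
The coefficient of $X^{d-1}$ in the monic polynomial $f$ is $um\lambda$.
So $f$ has a root $x'$ with $|x'|\geq\exp(B)/d$.
For large $d$ we conclude that
\[
\house{a}\geq|R(x')|\geq\tfrac12\exp(-2\kappa T)\,|x'|\geq\exp(T).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{Answer}}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are necessary by Lemma \ref{step} and Proposition \ref{gap}.
Assume that they hold.
Let $\g_j$ be the threshold of $N_j$, and put $c_j:=N_j(\g_j)$.
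Then $\g_j\leq1$, and $c_j=\infty$ if $\g_j=1$.
Define
\[
\phi_j(d):=\begin{cases}1/\log d&(c_j=0),\\ c_j&(0<c_j<\infty),\\ (\log d)^3&(c_j=\infty).\end{cases}
\]

We build number fields $\Q=K_0\subset K_1\subset\cdots$.
The \emph{type} of $i$ is the $j\in\{1,2,3\}$ with $j\equiv i\bmod3$.
Given $K_{i-1}$, let $\kappa_i$ be its degree and $\vartheta_i$ an integral generator.
Apply Proposition \ref{blocks} to $K_{i-1}$, with $j$ the type of $i$, with $\eta=1/(i+1)$, and with $C=2-\g_j$.
Choose the degree $d=d_i$ so large that $\kappa_i\leq\log\log d_i$ and $\house{\vartheta_i}\leq d_i$.
Put
\[
\omega_i(\g):=\begin{cases}d_i^\g&(\g\geq0),\\(\kappa_id_i)^\g&(\g<0),\end{cases}
\qquad B_i:=\frac{d_i\,\phi_j(d_i)}{\omega_i(\g_j)}.
\]
If $d_i$ is large enough, then $B=B_i$ lies in the admissible range.
We obtain $x_i$, and we set $K_i:=K_{i-1}(x_i)$ and $F:=\bigcup_iK_i$.
For each $\g$,
\begin{equation}\label{limit}
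V_i(\g):=\omega_i(\g)B_i/d_i\longrightarrow N_j(\g)
\end{equation}
as $i\to\infty$ through indices of type $j$.

\smallskip\noindent
\emph{Upper bounds.}
For $\g\geq0$, the elements $x_i$ of type $j$ show that $N_j^F(\g)\leq N_j(\g)$, by Proposition \ref{blocks} (1) and \eqref{limit}.
For $\g<0$, we use instead a generator $x_i+t\vartheta_i$ of $K_i$ over $\Q$, where $t$ is an integer with $0\leq t\leq(\kappa_id_i)^2$.
It is integral if $x_i$ is.
Its height and its logarithmic house exceed those of $x_i$ by at most $O(\log d_i)$.
Since $\omega_i(\g)\log d_i\to0$, the same bound follows.

\smallskip\noindent
\emph{Lower bounds.}
We show that $N_j^F(\g)\geq N_j(\g)$.
By monotonicity we may assume $\g\leq1$, and we may assume $N_j(\g)>0$.
Let $a\in K_i\setminus K_{i-1}$, with $a$ integral if $j\geq2$.
Let $\h$ be $h_\g$ if $j\leq2$, and $h^{\rm hs}_\g$ if $j=3$.
By Northcott's theorem, it suffices to bound $\h(a)$ from below as $i\to\infty$ through indices of a fixed type $j'$.

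Suppose that $j'\geq j$.
Put $e:=[K_{i-1}(a):K_{i-1}]$, so that $e\leq d_i$ and $e\leq\deg(a)\leq\kappa_ie$.
Proposition \ref{blocks} (2) gives
\[
\h(a)\geq h_\g(a)\geq(1-o(1))V_i(\g).
\]
The right side tends to $N_{j'}(\g)\geq N_j(\g)$.

Suppose that $j'<j$.
Then Proposition \ref{blocks} (3) gives
\[
\h(a)\geq\deg(a)^\g B_i/(\log d_i)^2.
\]
For $\g\geq0$ this is at least $\log d_i$.
Let $\g<0$.
Since $N_3(\g)>0$, our hypotheses give $N_{j'}(\g+1)\geq N_1(\g+1)=\infty$.
So either $\g+1>\g_{j'}$, or $\g+1=\g_{j'}$ and $c_{j'}=\infty$.
In both cases $d_i^\g B_i\geq(\log d_i)^3$ for large $i$.
Hence $\h(a)\geq\kappa_i^\g\log d_i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Answer}]
For (1), apply Theorem \ref{main} to the steps with threshold $\g$ and values $c_j$ there.

For (2), suppose first that $F$ has finitely many roots of unity.
By Kronecker's theorem, $\g_j(F)$ is then the infimum of the $\g$ with $N_j^F(\g)>0$.
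So Proposition \ref{gap} gives $\g_3\geq\g_1-1$.
If $F$ has infinitely many roots of unity $\zeta$, the integers $2\zeta$ give $\g_3\geq0\geq\g_1-1$.
Conversely, if $\g_1-\g_3\leq1$, apply Theorem \ref{main} to the steps with thresholds $\g_j$ and value $\infty$ there.
The resulting field has finitely many roots of unity, because $N_1^F(1)=\infty$.
\end{proof}

\subsection{Relation to earlier work and a remaining problem}\label{Comparison}
The lower bounds for the Weil height in \cite{Wi}, \cite{PTW}, and \cite{OS} come from Silverman's inequality \cite{Si}.
For the fields $\Q(p_i^{1/d_i}\mid i\geq1)$ it loses a factor $2$, and \cite{OS} avoids the loss by changing the radicands to $p_i/q_i$.
Theorem \ref{Radical} (2) removes the loss itself.
If the $p_i$ and $d_i$ are distinct odd primes and $0\leq\g<1$, all three Northcott numbers of this field equal $\liminf_id_i^{\g-1}\log p_i$.
Improvements on Silverman's bound for integral generators of $\Q(p^{1/d})$ were found earlier by Dubickas \cite{Du}.

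For other radicands the gain is unbounded.
Let the primes $d_i$ grow quickly, and put $l:=\lfloor\log_2d_i\rfloor$.
For $i\geq2$ take
\[
a_i:=p_0\,p_1^2\,p_2^4\cdots p_l^{2^l},
\]
where $p_0,\ldots,p_l$ are distinct primes strictly between $d_{i-1}$ and $d_i$.
If $d_i\nmid b$, one of the numbers $2^tb/d_i$ with $0\leq t\leq l$ is at distance at least $1/4$ from $\Z$.
So every element of $\Gamma$ that involves $a_i^{1/d_i}$ has height at least $(\log d_{i-1})/4$.
By Theorem \ref{Radical}, the field $\Q(a_i^{1/d_i}\mid i\geq2)$ has the Northcott property.
Silverman's bound for its $i$-th layer is only $O((\log d_i)^2/d_i)$.

Theorem \ref{Radical} is a counterpart, for bounded heights, of R\'emond's conjecture \cite{Re} that the small points of a radical extension of finite rank are radicals.
Ellenberg \cite{El} suggested that spectral bounds for gonality should have analogues for heights.
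Corollary \ref{amplify} is modelled on the classical theorems of Max Noether and Castelnuovo--Severi about pencils of low degree on curves.
For totally real rings, the corresponding inverse problem is treated by Okazaki \cite{Ok}.

The hypotheses of Theorem \ref{Radical} (1) serve to bound the index in Lemma \ref{index}.
We have not been able to remove them.

\begin{ques}
Let $\Gamma\supset\Q_{>0}$ be any group of positive real radicals of rational numbers.
If $\Gamma$ has the Northcott property, does $\Q(\Gamma)$ have it?
\end{ques}

\section{Remarks on the weight $\g=1$}\label{Supp}

Dimitrov \cite{Di} proved that $h_1^{\rm hs}(a)\geq(\log2)/4$ for every non-zero algebraic integer $a$ that is not a root of unity.
Hence $N_3^F(1)$ is either $0$ or at least $(\log2)/4$.
So Question \ref{Ques} (3) has a negative answer for $\g=1$, and Theorem \ref{main} is false without the assumption $N_1(1)=\infty$.

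Question \ref{Ques} (2) has a positive answer for $\g=1$.
Let $b\equiv2\bmod9$ be prime, and let $F:=\Q(b^{1/3^i}\mid i\geq1)$.
The proof of \cite[Proposition 5.3]{OS} shows that $N_1^F(1)=\log b$.
The integers $b^{1/3^i}$ show that $N_3^F(1)\leq\log b$.
So all three numbers equal $\log b$.

The only part of Question \ref{Ques} left open is (1) for $\g=1$.
If Lehmer's conjecture holds, then $N_2^F(1)$ omits an interval $(0,c)$.

\begin{thebibliography}{MTWY}
\bibitem[BZ]{BZ} E. Bombieri and U. Zannier, \emph{A note on heights in certain infinite extensions of $\Q$}, Rend. Mat. Acc. Lincei \textbf{12} (2001), 5--14.
\bibitem[Di]{Di} V. Dimitrov, \emph{A proof of the Schinzel--Zassenhaus conjecture on polynomials}, arXiv:1912.12545.
\bibitem[Du]{Du} A. Dubickas, \emph{Minimal Mahler measures for generators of some fields}, Rev. Mat. Iberoam. \textbf{39} (2023).
\bibitem[DK]{DK} A. Dubickas and S. V. Konyagin, \emph{On the number of polynomials of bounded measure}, Acta Arith. \textbf{86} (1998), 325--342.
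\bibitem[El]{El} J. S. Ellenberg, \emph{Superstrong approximation for monodromy groups}, in: Thin groups and superstrong approximation, MSRI Publ. \textbf{61}, 2014.
\bibitem[Ka]{Ka} S. Kala, \emph{On the Northcott property for infinite nonabelian extensions}, arXiv:2612.42887.
\bibitem[LY]{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.
\bibitem[MTWY]{MTWY} S. H. Man, N. Technau, M. Widmer, and P. Yatsyna, \emph{Height lower bounds for elements of highly composite rings}, arXiv:2608.11904.
\bibitem[Ok]{Ok} M. Okazaki, \emph{The distribution of Julia Robinson numbers}, arXiv:2612.45390.
\bibitem[OS]{OS} M. Okazaki and K. Sano, \emph{Northcott numbers for the weighted Weil heights}, arXiv:2204.04446.
\bibitem[PTW]{PTW} F. Pazuki, N. Technau, and M. Widmer, \emph{Northcott numbers for the house and the Weil height}, Bull. Lond. Math. Soc. \textbf{54} (2022), 1873--1897.
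\bibitem[Re]{Re} G. R\'emond, \emph{G\'en\'eralisations du probl\`eme de Lehmer et applications \`a la conjecture de Zilber--Pink}, Panor. Synth\`eses \textbf{52} (2017), 243--284.
\bibitem[Si]{Si} J. H. Silverman, \emph{Lower bounds for height functions}, Duke Math. J. \textbf{51} (1984), 395--403.
\bibitem[VV]{VV} X. Vidaux and C. R. Videla, \emph{A note on the Northcott property and undecidability}, Bull. Lond. Math. Soc. \textbf{48} (2016), 58--62.
\bibitem[Wi]{Wi} M. Widmer, \emph{On certain infinite extensions of the rationals with Northcott property}, Monatsh. Math. \textbf{162} (2011), 341--353.
\end{thebibliography}

\end{document}
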